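\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\def\w{\omega}
\def\e{\varepsilon}
\def\av#1{\langle #1\rangle}
\def\cG{{\cal G}}
\def\bG{\overline{\cal G}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Luttinger Sum Rule and Magneto-Resistance\\ in the Multichannel Anderson Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incoherent metal of the $SU(N)\times SU(M)$ Anderson lattice in infinite dimensions is shown to obey an exact sum rule, which extends Luttinger's theorem to electrons with a finite lifetime at $T=0$. For any band and any valence, the filling determines the complex self-energy at the Fermi level uniquely. In the two-channel model the residual resistivity follows in closed form and is independent of filling, coupling and symmetry-preserving local disorder. For a Lorentzian band we obtain the full scaling functions of the magneto-resistance and the optical conductivity at any filling, including the weight of the field-induced Drude peak. The derivation assumes a metallic paramagnetic solution and takes the conformal field theory of the impurity as input.
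\end{abstract}

\maketitle

\paragraph*{Introduction.}
Some heavy fermion compounds remain poor conductors at low temperature although they are chemically ordered. The resistivity of UBe$_{13}$ is still about $100\,\mu\Omega$cm where superconductivity sets in, and it is strongly reduced by a magnetic field \cite{Andraka94,AJC}. Anomalous transport is also found in praseodymium compounds with a non-Kramers ground doublet \cite{Onimaru16}. The usual starting point for these materials is the two-channel Anderson or Kondo model \cite{Cox87,CoxZaw98}, whose single-impurity version is understood in great detail \cite{AL,BolechAndrei,JAB}.

Much less is known exactly for the lattice. In infinite dimensions its paramagnetic phase is an incoherent metal, with a finite scattering rate at $T=0$. Cox \cite{Cox94} showed this for a Lorentzian band at particle-hole symmetry. He also argued that the magneto-resistance is a function of $H^2/T$, but did not determine the function. Quantum Monte Carlo calculations found the same phase on the hypercubic lattice \cite{JPCL}. Anders, Jarrell and Cox \cite{AJC} treated the asymmetric Anderson lattice in the non-crossing approximation (NCA). They found a resistivity which passes through a maximum and falls towards a finite value, an approximate scaling of the magneto-resistance, and a Drude peak in a field. They left mixed valence and the splitting of the second doublet open. Later transport studies have used the $1/N$ expansion \cite{Tsuruta15} or numerical solvers \cite{Inui20}. In a Fermi liquid, Luttinger's theorem \cite{Luttinger,Oshikawa} fixes the local self-energy at the Fermi level without any such calculation \cite{MH89}. To our knowledge no counterpart has been given for the incoherent metal.

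In this paper we derive that counterpart, Eq.~(\ref{main}), and prove that it has exactly one solution. It yields the residual resistivity for every band, filling, valence and degeneracy. For two channels we find that particle-hole asymmetry cannot shift the $T=0$ value at all. The filling reappears in a field, and for a Lorentzian band we give the complete crossover to the Fermi liquid, Eqs.~(\ref{opt})--(\ref{drude}), with either or both doublets split. Experimental consequences are discussed last.

\paragraph*{Theory.}
We consider ions with $N$ states $|\sigma\rangle$ of charge one and $M$ states $|\alpha\rangle$ of charge zero,
\begin{align}
\hat H={}&\sum_{k\alpha\sigma}\e_k c^\dagger_{k\alpha\sigma}c_{k\alpha\sigma}
+\sum_{i\sigma}E_\sigma X^{(i)}_{\sigma,\sigma}+\sum_{i\alpha}E_\alpha X^{(i)}_{\alpha,\alpha}\nonumber\\
&+V\sum_{i\alpha\sigma}\bigl(c^\dagger_{i\alpha\sigma}X^{(i)}_{\alpha,\sigma}+{\rm h.c.}\bigr),
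\end{align}
where $X_{a,b}=|a\rangle\langle b|$. Both multiplets are degenerate in zero field, and $N=M=2$ is the model of Ref.~\cite{AJC}. Let $n$ be the total charge per site and
\begin{equation}
\nu=(n-1)/NM .
\end{equation}
Brackets $\av{\cdots}$ denote the average over $\e$ with the normalized bare density of states $\rho_0(\e)$, and a bar denotes complex conjugation. We set $\hbar=k_B=1$.

For $d\to\infty$ the conduction electron self-energy $\Sigma$ is local \cite{Georges96}. It is that of an effective impurity, made of one ion and its conduction orbital, which is coupled to a bath with hybridization function $\Delta(z)$. The local conduction electron Green's function satisfies
\begin{equation}
G(z)=\Bigl\langle\frac1{\zeta-\e}\Bigr\rangle=\frac1{\zeta-\Delta(z)},\qquad
\zeta=z+\mu-\Sigma(z).
\label{dmft}
\end{equation}
We seek $\zeta_0=\zeta(i0^+)$ at $T=0$, under two assumptions.

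{\em (i)} The solution is symmetric and metallic. That is, $\Delta(z)$ approaches its limit at $z\to i0^+$ as some positive power of $|z|$, and the width $\Gamma=-\Im\Delta$ is finite and non-zero there.

{\em (ii)} The effective impurity lies in the same phase as the weakly coupled Kondo model. Its fixed point is thus given by Affleck-Ludwig fusion, combined with a potential scattering phase shift $\theta$ \cite{AL,PGKS}. For a flat band this is the accepted description at all valences \cite{BolechAndrei,JAB}. By {\em (i)}, the energy dependence of $\Delta$ is an irrelevant, symmetric perturbation, whose only effect on the fixed point is to change $\theta$.

These assumptions take the place of the Fermi liquid hypothesis in Luttinger's theorem. We do not prove them. The derivation has three steps.

First, we express the elastic $S$-matrix of the bath electrons through $\zeta$. Since they couple only to the conduction orbital, their equation of motion gives $S=1-2i\Gamma G$ at every real frequency. Define
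\begin{equation}
y=\Im\zeta,\qquad \phi=\arg(\zeta-\e)\in(0,\pi),\qquad
w=e^{2i\phi}=\frac{\zeta-\e}{\bar\zeta-\e}.
\end{equation}
Equation (\ref{dmft}) gives $\Gamma=\Im(1/G)-y$, and $\av w=1+2iy\bar G$ by definition. Therefore
\begin{equation}
S=G/\bar G+2iyG=e^{2i\arg G}\,\av w .
\label{S}
\end{equation}
The same relations give $y=\Gamma(1-|S|^2)/|1-S|^2$. Hence $\zeta$ lies in the open upper half plane whenever the scattering is partly inelastic.

Second, we compute the charge $Q$ which the effective impurity adds to the bath. The site itself holds the charge $n$. The propagator of a bath level $\e_j$ with coupling $V_j$ changes by $V_j^2G(z)/(z-\e_j)^2$, and the sum over $j$ is $-G\,d\Delta/dz$. At $T=0$ the occupation of each of the $NM$ bath species therefore changes by
\begin{equation}
b=-\int_{-\infty}^\infty\frac{d\w}{2\pi}\,G(i\w)\Delta'(i\w)
=-\frac1\pi\Im\int_{z=i0^+}^{i\infty}G\,d\Delta .
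\end{equation}
Self-consistency makes the integrand a total differential. From $\Delta=\zeta-1/G$ we have $G\,d\Delta=G\,d\zeta+dG/G$, whose imaginary part is $d\av\phi+d\arg G$. Along the path $\zeta$ stays in the upper half plane and $G$ in the lower, so we may take $\arg G\in(-\pi,0)$ throughout. At the upper limit $\av\phi\to\pi/2$ and $\arg G\to-\pi/2$. It follows that
\begin{equation}
Q=n+NMb,\qquad \pi b=\bigl[\av\phi+\arg G\bigr]_{\zeta=\zeta_0}.
\label{Q}
\end{equation}
No skeleton expansion and no assumption about the Luttinger integral has been used.

Third, we relate $Q$ to the phase of $S$. At the fixed point $S(0)=s\,e^{2i\theta}$, where $s$ is a ratio of modular $S$-matrix elements of $SU(N)_M$ \cite{AL,PGKS}. Equivalently, $s$ is the average over the two fusion channels $c=\pm$ (symmetric and antisymmetric) of the ionic and electronic spins,
\begin{equation}
s=\sum_{c=\pm}\frac{d_c}{d_f^2}\,e^{-2\pi i(h_c-2h_f)} .
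\end{equation}
Here $d$ and $h$ are quantum dimensions and conformal weights, and $f$ is the fundamental representation. With $\eta=\pi/(N+M)$,
\begin{equation}
\frac{d_\pm}{d_f^2}=\frac{\sin(N\pm1)\eta}{2\cos\eta\,\sin N\eta},\qquad
h_\pm-2h_f=\frac{\pm1-1/N}{N+M},
\end{equation}
so that
\begin{equation}
s=s_{NM}=e^{2i\eta/N}\bigl[\cos2\eta-2i\sin^2\!\eta\,\cot N\eta\bigr].
\label{s}
\end{equation}
For $N,M\ge2$ this is a proper convex combination of two different phases, and $|s|<1$.

To find $\theta$, give the bath levels the energies $(j+\frac12)\delta$ and count the conserved integer charge $q$ from the filled Fermi sea. Fusion acts only in the spin sector, and the phase shift only in the charge sector. The low-lying levels of $\hat H-\mu\hat N$ are therefore \cite{AL,JAB}
\begin{equation}
E=\delta\Bigl[\frac{(q-1-NM\theta/\pi)^2}{2NM}+h_{\rm spin}+h_{\rm channel}+\mbox{integer}\Bigr].
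\label{fss}
\end{equation}
The allowed spin and channel states depend on $q$ only modulo $NM$. The offset 1 is the charge of the ion in the weak coupling Kondo limit. Being an integer, it cannot change as the model is deformed within the phase. Now let $\delta\ll T\ll T_K$, where $T_K$ is the scale below which the fixed point is reached. In each residue class the thermal distribution of $q$ is a broad Gaussian. By Poisson summation its mean is $1+NM\theta/\pi$, up to exponentially small terms. This mean is also the added charge $Q$. Taking $\delta\to0$ and then $T\to0$ gives
\begin{equation}
S(0)=s\,e^{2\pi i(Q-1)/NM}.
\label{friedel}
\end{equation}
Friedel sum rules of this kind are known for two-channel impurities \cite{JAB,MLK}. As a check, Eq.~(\ref{s}) obeys $s_{NM}e^{-2\pi i/NM}=\bar s_{MN}$. Equation (\ref{friedel}) is thus the same as the one obtained from the opposite valence limit, where the ion is a neutral, antifundamental $SU(M)$ moment.

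We insert Eqs.~(\ref{S}) and (\ref{Q}) into Eq.~(\ref{friedel}). The phase of $G$ cancels, and with it every reference to the bath. What remains is the sum rule
\begin{equation}
\boxed{\;Z(\zeta_0)=s_{NM}\,e^{2\pi i\nu},\qquad
Z(\zeta)\equiv\bigl\langle e^{2i(\phi-\av\phi)}\bigr\rangle\;}
\label{main}
\end{equation}
The function $Z$ depends only on the bare band, and the right-hand side only on the degeneracies and the filling. The couplings and the valence have dropped out. Luttinger-type relations are known for the spectral asymmetry of large-$N$ spin liquids \cite{GPS} and for Mott insulators in infinite dimensions \cite{LoganGalpin}. Equation (\ref{main}) differs from these in fixing a scattering rate as well as a level position.

We next show that {\em $Z$ maps the upper half plane one-to-one onto the open unit disc, for every density of states}. From $1/(\zeta-\e)=(1-\bar w)/2iy$ we obtain
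\[
2i\,d\phi=\frac{(1-\bar w)\,d\zeta+(1-w)\,d\bar\zeta}{2iy}.
\]
Differentiating $Z=\av w e^{-2i\av\phi}$ then gives
\begin{equation}
dZ=\frac{i\,e^{-2i\av\phi}}{2y}
\Bigl[\bigl\langle|w-\av w|^2\bigr\rangle\,d\zeta+\bigl\langle(w-\av w)^2\bigr\rangle\,d\bar\zeta\Bigr].
\end{equation}
The modulus of the second coefficient is at most the first. Equality would confine $w$ to a straight line, and so to two points of the unit circle. This is impossible, because $\e\mapsto w$ is injective and the band is continuous. The Jacobian of $Z$ is therefore positive everywhere, and $|Z|=|\av w|<1$.

If $\zeta$ tends to a real point, then $w\to1$ for almost all $\e$. If $|\zeta|\to\infty$, then along a subsequence $w$ tends to a phase independent of $\e$. In both cases $|Z|\to1$ by dominated convergence. Thus $Z$ is a proper local diffeomorphism into the disc, and hence a covering map. The disc is simply connected, so $Z$ is bijective. Equation (\ref{main}) has exactly one solution for all $N,M\ge2$ and all fillings.

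Two limits test the result. For real $\zeta$ we have $w=1$ and $\av\phi=\pi(1-v)$, where $v=\int^\zeta\rho_0\,d\e$ is the Fermi volume, so $Z=e^{2\pi iv}$. For one channel $s=e^{2\pi i/N}$, and Eq.~(\ref{main}) becomes $v=n/N$ modulo 1. This is Luttinger's theorem with the large Fermi surface.

For $N=2$ and large $M$, we have $s\simeq1-3\pi^2/2M^2$, while $|Z|\simeq1-2\pi\rho_0y$ near the real axis. We find the small Fermi surface $v=\nu$ and the width $y=3\pi/(4M^2\rho_0)$. This equals the golden rule result $3\pi\rho_0J^2/16$ at the weak coupling fixed point $\rho_0J=2/M$ \cite{NB}.

Transport follows from the bubble diagram, since current vertex corrections vanish on the hypercubic lattice for $d\to\infty$ \cite{PJF}:
\begin{equation}
\sigma(\w)=A\sum_{\alpha\sigma}\int d\w'\,\frac{f(\w')-f(\w'+\w)}{\w}
\Bigl\langle\Im\frac1{\zeta_{\alpha\sigma}(\w')-\e}\,\Im\frac1{\zeta_{\alpha\sigma}(\w'+\w)-\e}\Bigr\rangle .
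\label{kubo}
\end{equation}
Here $f$ is the Fermi function. For hopping $t^*/2\sqrt d$ and lattice constant $a$, one has $\rho_0=e^{-\e^2/t^{*2}}/\sqrt\pi t^*$ and $A=e^2t^{*2}a^{2-d}/hd$. For other bands we keep the weight $\rho_0$ in Eq.~(\ref{kubo}) as part of the definition of the model. Equation (\ref{main}) does not depend on this choice.

\paragraph*{Results.}
In zero field, Eqs.~(\ref{main}) and (\ref{kubo}) determine the residual conductivity for all $N$ and $M$:
\begin{equation}
\sigma_0=NMA\,\frac{\av{\sin^4\phi}}{y^2}\bigg|_{\zeta=\zeta_0}.
\label{sigma0}
\end{equation}
Since $|s|\ge\Re\av w=1-2\av{\sin^2\phi}\ge1-2\pi y\max\rho_0$, the width obeys
\[
y\ge\frac{1-|s|}{2\pi\max\rho_0}.
\]
For a bounded density of states there is consequently no Drude delta function at any filling. As $n$ varies, $\zeta_0$ moves along the closed curve $|Z|=|s|$.

For $N=M=2$, to which we now specialize, $s=0$ and this curve shrinks to a point. The sum rule reduces to
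\begin{equation}
\av w=0,\qquad\mbox{that is,}\qquad 2iy\,G(\zeta_0)=1 .
\label{bary}
\end{equation}
In geometry this point is called the conformal barycenter of the measure $\rho_0$, and its uniqueness is due to Douady and Earle \cite{DE}. The spectrum at the Fermi level is thus the same for all fillings, valences and hybridizations. For a symmetric band uniqueness forces $\Re\zeta_0=0$, so the real part of the self-energy cancels the chemical potential completely.

On the hypercubic lattice put $\zeta_0=iy_0t^*$. Equation (\ref{bary}) becomes
\begin{equation}
2\sqrt\pi\,y_0\,e^{y_0^2}\,{\rm erfc}(y_0)=1,\qquad y_0\simeq0.4328 .
\end{equation}
The Gaussian band obeys $dG/d\zeta=2(1-\zeta G)/t^{*2}$, which equals $1/t^{*2}$ at $\zeta_0$. Hence
\[
\av{\bar w^2}=1-4iyG+4y^2\,dG/d\zeta=4y_0^2-1 .
\]
With $8\sin^4\phi=3-4\Re w+\Re w^2$, Eq.~(\ref{sigma0}) gives
\begin{equation}
\sigma_0=\Bigl(2+\frac1{y_0^2}\Bigr)\frac{e^2a^{2-d}}{hd}\simeq7.34\,\frac{e^2a^{2-d}}{hd}.
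\label{value}
\end{equation}
This value contains no energy scale of the model. In Ref.~\cite{AJC} the low-temperature decrease of the resistivity was connected with particle-hole asymmetry. We see that the asymmetry can affect only the approach to $T=0$, and not the limit. The ordinary weak-field Hall conductivity is proportional to $\av{\e\,[\Im(\zeta_0-\e)^{-1}]^3}$ \cite{PJF}. It vanishes at $T=0$ for every filling, because the integrand is odd in $\e$.

Equation (\ref{bary}) also survives disorder. Let the conduction level, the ionic energies and $V\neq0$ vary from site to site, with both doublets kept degenerate. For $d\to\infty$ all sites see the same bath, and Eq.~(\ref{dmft}) holds for the site-averaged $G$, with $\Sigma$ the coherent potential \cite{Miranda96}. Because $S$ is linear in $G$, Eq.~(\ref{S}) holds for the site-averaged $S$. Under assumptions {\em (i)} and {\em (ii)} each site has $S=0$, whatever its phase shift. Therefore $\zeta_0$ and $\sigma_0$ are exactly those of the clean lattice. Such disorder adds nothing to the residual resistivity, in complete violation of Matthiessen's rule.

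We now return to the clean lattice and split the states $|\sigma\rangle$ by a field. The effective impurity then flows to a Fermi liquid \cite{ALPC} with two phase shifts $\theta_\sigma$, provided the bath stays metallic for both spins. Counting from the fully polarized ion, its added charge and spin are
\[
Q=1+\frac2\pi(\theta_\uparrow+\theta_\downarrow),\qquad
S^z=\frac12+\frac1\pi(\theta_\uparrow-\theta_\downarrow).
\]
The second step above applies to each spin separately. It gives $Q=n+2(b_\uparrow+b_\downarrow)$ and $S^z=m+b_\uparrow-b_\downarrow$, where $m$ is the spin per site. Since $Z_\sigma=e^{2i\theta_\sigma-2\pi ib_\sigma}$ now has unit modulus, $\zeta_{0\sigma}$ is real, and the Fermi volumes are
\begin{equation}
v_\sigma=\nu+\frac\sigma2\Bigl(m-\frac12\Bigr)\pmod 1,\qquad\sigma=\pm1 .
\label{volumes}
\end{equation}
This agrees with Oshikawa's counting \cite{Oshikawa}. As $m\to0$ the two Fermi volumes still differ by half the Brillouin zone. For any band, the field therefore moves $Z$ from the center of the disc to its boundary, at the points $\mp ie^{2\pi i\nu}$ in the weak-field limit.

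For the Lorentzian band $\rho_0=W/\pi(\e^2+W^2)$ the whole path between these end points can be found. Here $G=1/(\zeta+iW)$, and the bath $\Delta=-iW$ is independent of frequency, temperature and field. Moreover $\av\phi=-\arg G$, so that at all frequencies
\begin{equation}
Z=S=\frac{\zeta-iW}{\zeta+iW}.
\label{lor}
\end{equation}
Let $h_\sigma$ and $h_\alpha$ be the splittings of the two doublets. Both couple to boundary operators of dimension $1/2$ \cite{ALPC,JAB}. They generate a single crossover scale $T_H=c_\sigma h_\sigma^2+c_\alpha h_\alpha^2$, with non-universal constants $c_\sigma$ and $c_\alpha$. We define $\cos^2\vartheta=c_\alpha h_\alpha^2/T_H$ and work in the scaling limit $\w,T,T_H\ll T_K$.

For the particle-hole symmetric impurity, Sela, Mitchell and Fritz and Mitchell and Sela \cite{MS} obtained the exact crossover $S_{\alpha\sigma}=(\alpha\cos\vartheta-i\sigma\sin\vartheta)\,\cG(\w)$, with $\alpha,\sigma=\pm1$ and
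\begin{align}
\cG(\w)={}&\frac{i\sqrt p}{\pi}\,\frac{\Gamma_E(p+\frac12)}{\Gamma_E(p+1)}\coth\frac{\w}{2T}\nonumber\\
&\times\int_{-\infty}^\infty dx\,\frac{e^{-ix\w/\pi T}}{\sinh x}\,
\Re\,{}_2F_1\Bigl(\frac12,\frac12;1+p;\frac{1-\coth x}2\Bigr).
\label{G}
\end{align}
Here $p=T_H/2\pi T$ and $\Gamma_E$ is Euler's function. We quote the complex conjugate of their expression, as appropriate for a retarded function; the conductivity is unaffected by this choice. The function obeys $\cG(-\w)=\bG(\w)$ and, for $\w,T\ll T_H$,
\begin{equation}
\cG=1+\frac{i\w}{4T_H}-\frac{9\w^2+7\pi^2T^2}{64T_H^2}+\dots
\label{FL}
\end{equation}
The phase shift $\theta$ acts in the charge sector, and the two splittings in the spin and channel sectors. Away from particle-hole symmetry $S$ is thus simply multiplied by $e^{2i\theta}$. By Eqs.~(\ref{Q}) and (\ref{friedel}) with $b=0$, we have $\theta=\pi\nu$, and so
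\begin{equation}
Z_{\alpha\sigma}(\w)=e^{2\pi i\nu}(\alpha\cos\vartheta-i\sigma\sin\vartheta)\,\cG(\w).
\label{Zfield}
\end{equation}

To evaluate Eq.~(\ref{kubo}), we use $\Im X\,\Im Y=\frac12\Re(X\bar Y-XY)$ and partial fractions in $\e$. With $G=(1-Z)/2iW$ and $\zeta=iW(1+Z)/(1-Z)$, the band average becomes
\begin{equation}
\frac1{8W^2}\Re\Bigl[\frac{(2-Z-\bar Z')(1-Z)(1-\bar Z')}{1-Z\bar Z'}+(1-Z)(1-Z')\Bigr],
\label{kernel}
\end{equation}
where unprimed and primed quantities are taken at $\w'$ and $\w'+\w$. Setting $Z=Z'=0$ gives $\sigma_0=3A/2W^2$.

The four species in Eq.~(\ref{Zfield}) form two pairs of opposite sign. Only the even part of the bracket in Eq.~(\ref{kernel}) survives the sum, namely
\[
3+\frac{6Z\bar Z'+Z^2+\bar Z'^2}{1-Z\bar Z'}+ZZ' .
\]
The species average of $Z^2$ is $e^{4\pi i\nu}\cos2\vartheta\,\cG^2$, and likewise for $Z'^2$ and $ZZ'$. The substitution $\w'\to-\w'-\w$ preserves the thermal weight and exchanges $\cG$ with $\bG'$. It shows that only the real part of this prefactor contributes,
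\begin{equation}
\kappa=\cos[\pi(n-1)]\,\cos2\vartheta .
\end{equation}
The optical conductivity is therefore
\begin{equation}
\frac{\sigma(\w)}{\sigma_0}=1+\frac13\int d\w'\,\frac{f(\w')-f(\w'+\w)}{\w}
\Re\Bigl[\frac{6\cG\bG'+\kappa(\cG^2+\bG'^2)}{1-\cG\bG'}+\kappa\,\cG\cG'\Bigr].
\label{opt}
\end{equation}
Its static limit gives the magneto-resistance,
\begin{equation}
\frac{\rho(T,0)}{\rho(T,H)}=1+\int d\w\Bigl(-\frac{\partial f}{\partial\w}\Bigr)
\frac{2|\cG|^2+\kappa\,(1-\frac13|\cG|^2)\Re\cG^2}{1-|\cG|^2}.
\label{mr}
\end{equation}
Filling, valence and the type of splitting enter the shape of these curves only through $\kappa\in[-1,1]$. The denominator $1-|\cG|^2$ is the inelastic scattering probability of the impurity \cite{Zarand04}.

The numerator in Eq.~(\ref{mr}) is at least $|\cG|^2$. The magneto-resistance is consequently negative throughout the scaling regime, for every filling and both kinds of splitting. For $T\gg T_H$, Eq.~(\ref{G}) gives $\cG\propto\sqrt p$, and $\Delta\rho/\rho\propto-T_H/T$. For $T\ll T_H$, Eq.~(\ref{FL}) gives $1-|\cG|^2=7(\w^2+\pi^2T^2)/32T_H^2$. Using $\int d\w\,(-f')/(\w^2+\pi^2T^2)=1/12T^2$, we find
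\begin{equation}
\rho=A_2T^2,\qquad A_2=\frac{63}{16(3+\kappa)\,\sigma_0T_H^2}.
\label{T2}
\end{equation}
In the same regime $1-\cG\bG'=i\w/4T_H+\gamma$, where $\gamma$ is of second order and has a positive real part. As $T\to0$ the first term in Eq.~(\ref{opt}) collapses to a Drude peak $D\,\delta(\w)$ with
\begin{equation}
D=\frac{8\pi}3(3+\kappa)\,\sigma_0T_H,\qquad A_2D^2=28\pi^2(3+\kappa)\,\sigma_0 .
\label{drude}
\end{equation}
The peak seen in the NCA \cite{AJC} thus has, for this band, a weight which grows as the square of the splitting. The product $A_2D^2$ is free of the unknown scale $T_H$.

Equations (\ref{opt})--(\ref{drude}) rest on the rigid bath of the Lorentzian band. For other bands $\Delta$ changes by a finite amount during the crossover, and we have determined only its end points, Eqs.~(\ref{main}) and (\ref{volumes}). In particular, we make no claim about the scaling exponent $0.39$ fitted in Ref.~\cite{AJC} for the Gaussian band.

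{\em Comparison to Experiment:}
Setting $d=3$ and $a=5$\,\AA\ in Eq.~(\ref{value}) gives a residual resistivity of $0.41\,ha/e^2\approx530\,\mu\Omega$cm. This is three to five times the values of $100$--$190\,\mu\Omega$cm quoted for UBe$_{13}$ \cite{AJC}. A single tight-binding band extrapolated from $d=\infty$ should not be trusted beyond the order of magnitude. Moreover, the lattice can order at low temperature \cite{JPC,HOK}. Our zero-field values then describe the limit of the symmetric solution, which is observable only if the ordering temperature lies well below $T_K$.

Within such a window the sharper tests are qualitative. The extrapolated residual resistivity should be insensitive to changes of carrier density, valence or hybridization which leave the band shape and the doublets intact. This distinguishes two channels from all larger degeneracies, where $s\neq0$ and the self-energy varies with filling. A field which splits the moment should produce two Fermi surfaces whose volumes obey Eq.~(\ref{volumes}). Finally, Eqs.~(\ref{T2}) and (\ref{drude}) relate the field dependence of the $T^2$ coefficient to that of the Drude weight. Low-frequency optical measurements in a field on UBe$_{13}$ or the praseodymium compounds could test this relation.

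\end{document}
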